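\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OO}{\mathcal O}

\theoremstyle{plain}
\newtheorem{myth}{Theorem}[section]
\newtheorem{mylem}{Lemma}[section]
\newtheorem{mycor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{myrem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}

\title[Reverse Faber--Krahn and Minkowski inequalities]{On reverse Faber--Krahn and Minkowski inequalities in Gauss space and under positive Ricci bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, among all sets of Gaussian measure at most $1/2$ and of given Gaussian perimeter $p\le(2\pi)^{-1/2}$, half-spaces are the only maximizers of the first Robin eigenvalue of the Hermite operator, for every negative Robin parameter. This answers a question of Chiacchio and Gavitone. The proof rests on a sharp bound for the boundary layers of outward minimizing sets, which also yields a Minkowski inequality for the total mean curvature. The inequalities hold on all complete weighted manifolds with a positive lower Ricci bound, in the manner of the L\'evy--Gromov and Bakry--Ledoux theorems.
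\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be the standard Gaussian measure on $\R^n$, and let us look at the Robin problem for the Hermite operator,
\begin{equation}\label{bvp}
\left\{\begin{array}{ll}
-\Delta u+x\cdot\nabla u=\lambda u & \hbox{in }\Omega,\\[2pt]
\partial_\nu u=bu & \hbox{on }\partial\Omega .
\end{array}\right.
\end{equation}
Here $\Omega$ is a locally Lipschitz open set, not necessarily bounded, and $b>0$, so that the Robin parameter $-b$ and the first eigenvalue $\lambda_b(\Omega)$ are negative. Our aim is a sharp upper bound for $\lambda_b(\Omega)$ in terms of the Gaussian perimeter $P_\gamma(\Omega)$.

The usual test functions for such a bound depend on the distance from $\partial\Omega$ (see \cite{PW}). They work when the layers along $\partial\Omega$ weigh no more than those of the extremal set. This is false in general, since many tiny holes make a thin layer fill the whole of $\Omega$ at almost no cost in perimeter. We therefore need an inequality for boundary layers in a smaller class of sets, and a way to pass from that class to all sets.

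For the Laplacian, Bareket \cite{Ba} conjectured that the ball is the maximizer at fixed volume, and Freitas and Krej\v ci\v r\'\i k \cite{FK} disproved this for large $b$. At fixed perimeter, the ball is the maximizer for every $b$ among planar domains \cite{AFK} and among convex bodies \cite{BFNT}. See \cite{ACCNT} for convex sets in the sphere, and \cite{Kr} for a survey.

Problem \eqref{bvp} was recently studied by Chiacchio and Gavitone \cite{CG}. Let $\varphi(s)=(2\pi)^{-1/2}e^{-s^2/2}$, and for $\sigma\ge0$ let $S_\sigma=\{x_1<-\sigma\}$, so that $P_\gamma(S_\sigma)=\varphi(\sigma)$. They showed that the comparison with half-spaces at fixed measure fails for large $b$. At fixed perimeter they proved that
\begin{equation}\label{main}
\lambda_b(\Omega)\le\lambda_b(S_\sigma)\qquad\hbox{if }\ \gamma(\Omega)\le\tfrac12,\quad P_\gamma(\Omega)=\varphi(\sigma),
\end{equation}
provided that $b$ is below a threshold depending on $\sigma$. For arbitrary $b$ they needed a convexity assumption on the complement, or a lower bound on the mean curvature. They left open whether \eqref{main} holds for every $b>0$ (see the discussion after Theorem 1.3 in \cite{CG}).

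We prove that it does, with no assumption on the shape of $\Omega$, and that equality holds only for half-spaces (see Corollary \ref{gauss}).

The geometric part of the proof is the following inequality. Call $E$ \emph{outward minimizing} if $\gamma(E)\le1/2$ and no larger set of measure at most $1/2$ has smaller perimeter. If such a set has $P_\gamma(E)=\varphi(\sigma)$, then
\begin{equation}\label{layer}
\gamma\big(\{x\in E:\ \dist(x,\R^n\setminus E)\le t\}\big)\le\int_\sigma^{\sigma+t}\varphi(s)\,ds\qquad\hbox{for all }t>0,
\end{equation}
and equality holds for $S_\sigma$ (see Theorem \ref{thlayer}). For $t\to\infty$ this is the Gaussian isoperimetric inequality for $E$. For $t\to0$, if $\partial E$ is smooth and compact, it says that the weighted mean curvature of $\partial E$ has average at least $\sigma$ (see Corollary \ref{mink}).

The last statement is an analogue of Minkowski's inequality. In Euclidean space that inequality was extended to outward minimizing sets by Huisken, using the weak inverse mean curvature flow of \cite{HI} (see \cite{GL}, \cite{FS}). Proofs by nonlinear potential theory were given in \cite{AFM} and, for nonnegative Ricci curvature, in \cite{BFM}. We use neither tool, and we need no regularity theory for minimal hypersurfaces.

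The argument is not special to Gauss space. We carry it out on an arbitrary complete weighted manifold with a positive lower Ricci bound, where the half-space is replaced by the model of the corresponding isoperimetric inequality (see Theorems \ref{thlayer} and \ref{throbin}). This includes all uniformly log-concave measures and all closed manifolds of positive Ricci curvature. Positivity of the bound is used, and we do not discuss the Euclidean problem.

The proof has three steps. First, an estimate of Heintze--Karcher type shows that a set which violates \eqref{layer} has a boundary point where the mean curvature is smaller than that of the model. Next, we push the set outwards near this point and show that the violation does not decrease. This is impossible for a maximal violating set, and \eqref{layer} follows. As in \cite{HI}, the sets are kept outward minimizing by passing to minimizing hulls. Finally, for an arbitrary $\Omega$ we use the distance from the boundary of its hull. The minimality of the hull bounds the loss in the boundary term, and the energy saved in the holes outweighs this loss.

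The paper is arranged as follows. Section 2 fixes the notation and lists the known facts that we use. Section 3 deals with the one-dimensional model. In Section 4 we prove \eqref{layer} and the Minkowski inequality, and Section 5 is devoted to the eigenvalue comparison.

\section{Notation and preliminaries}

Throughout, $(M,g)$ is a smooth, complete, connected Riemannian manifold without boundary, of dimension $n\ge1$, and
$$d\mu=e^{-V}d\mathrm{vol},\qquad V\in C^\infty(M),$$
is a probability measure. We put $\dive_\mu\xi=\dive\xi-\nabla V\cdot\xi$ and $Lu=\dive_\mu\nabla u$. We assume that, for some $N\in[\max\{n,2\},\infty]$,
\begin{equation}\label{CD}
\Ric+\nabla^2V-\frac{dV\otimes dV}{N-n}\ge g .
\end{equation}
The quotient is omitted if $N=\infty$, and also if $N=n$, in which case $V$ is required to be constant. Any positive lower bound takes this form after rescaling the metric. Gauss space satisfies \eqref{CD} with $N=\infty$.

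The model density is
$$\varphi(s)=\begin{cases}
c_N\cos^{N-1}\big(s/\sqrt{N-1}\big),\quad |s|<R:=\frac\pi2\sqrt{N-1}, & \hbox{if }N<\infty,\\[2pt]
(2\pi)^{-1/2}e^{-s^2/2},\quad |s|<R:=\infty, & \hbox{if }N=\infty .
\end{cases}$$
It is extended by zero and has integral $1$. We set $\Phi(s)=\int_{-\infty}^s\varphi$ and $I=\varphi\circ\Phi^{-1}$.

Sets are measurable, and inclusions between them are meant up to null sets. If $E$ has locally finite perimeter, $\partial^*E$ is its reduced boundary and $\nu_E$ its outer normal. We write $dP=e^{-V}d\mathcal H^{n-1}$,
$$P(E;B)=\int_{\partial^*E\cap B}dP,\qquad P(E)=P(E;M).$$
For any other set $P(E)=\infty$. If $\mu(E)<1$, we define
$$d_E(x)=\sup\{r\ge0:\ \mu(B_r(x)\setminus E)=0\},\qquad \Theta_t(E)=\mu(\{0<d_E\le t\}).$$
Thus $d_E$ is the distance from the support of the restriction of $\mu$ to $M\setminus E$, and $\{d_E>0\}\subset E$.

We shall use the following known facts. For {\bf 1)}--{\bf 3)} see \cite{AFP} and \cite{Ma}. The smooth metric and weight do not affect their proofs.

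\smallskip\noindent
{\bf 1)} A sequence of sets with bounded perimeters has a subsequence converging in $L^1(\mu)$, since $\mu$ is finite. The perimeter is lower semicontinuous under this convergence.

\smallskip\noindent
{\bf 2)} The coarea formula holds for the weighted total variation. If $f$ is bounded and Lipschitz and $P(A)<\infty$, the total variation of $f\chi_A$ equals $\int_A|\nabla f|\,d\mu+\int_{\partial^*A}|f|\,dP$.

\smallskip\noindent
{\bf 3)} At $\mathcal H^{n-1}$-almost every point of $\partial^*(A\cup B)$, either the point lies in $\partial^*A$ and $\nu_{A\cup B}=\nu_A$, or it lies in $\partial^*B$ and $\nu_{A\cup B}=\nu_B$.

\smallskip\noindent
{\bf 4)} The function $d_E$ is locally semiconcave in $\{d_E>0\}$ (see \cite{MM}). Hence, in this open set, it is twice differentiable with $|\nabla d_E|=1$ almost everywhere, and the distribution $Ld_E$ is a measure with nonpositive singular part. In particular the sets $\{d_E=s\}$, $s>0$, are null.

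\smallskip\noindent
{\bf 5)} Under \eqref{CD}, every set satisfies
\begin{equation}\label{iso}
P(E)\ge I(\mu(E)).
\end{equation}
This is due to Gromov \cite{Gr} for $N=n$, to Bakry and Ledoux \cite{BL} for $N=\infty$, and to Bayle for the remaining values (see \cite{Mi} for all cases). In Gauss space, if $0<\gamma(E)<1$, equality holds only for half-spaces (see \cite{CK}, \cite{CFMP}).

\smallskip
We say that $E$ is \emph{outward minimizing} if $0<\mu(E)\le1/2$ and
$$P(E)\le P(G)\qquad\hbox{whenever }G\supset E,\ \ \mu(G)\le1/2 .$$
The class of outward minimizing sets with $P(E)\le\varphi(0)$ is denoted by $\OO$. By \eqref{iso}, each $E\in\OO$ has $P(E)=\varphi(\sigma)$ for a unique $\sigma\in[0,R)$.

Let $0<\mu(A)\le1/2$ and $P(A)\le\varphi(0)$. By {\bf 1)}, among the sets $F\supset A$ with $\mu(F)\le1/2$ there is one of least perimeter. We call any such $F$ a \emph{hull} of $A$. Clearly $F\in\OO$ and $P(F)\le P(A)$.

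\begin{mylem}\label{lemhull}
Let $A\subset F$, $P(A)<\infty$, and suppose that $P(G)\ge p$ whenever $A\subset G\subset F$. If $f$ is Lipschitz, $0\le f\le1$, and $f=0$ outside $F$, then
\begin{equation}\label{hullineq}
p\le\int_{\partial^*A}(1-f)\,dP+\int_{M\setminus A}|\nabla f|\,d\mu .
\end{equation}
\end{mylem}

\noindent{\bf Proof:}
By {\bf 2)}, the right-hand side is the total variation of $1-(1-f)\chi_{M\setminus A}$. For $0<s<1$, the set where this function exceeds $s$ is $A\cup\{f>s\}$, which lies between $A$ and $F$. Now apply the coarea formula. \hfill$\square$

\section{The model on the real line}

Let $h=-\varphi'/\varphi$ on $(-R,R)$. Thus $h(s)=s$ if $N=\infty$, and $h(s)=\sqrt{N-1}\,\tan(s/\sqrt{N-1})$ otherwise. It is an odd increasing bijection onto $\R$, and
\begin{equation}\label{tail}
h(s)\int_s^R\varphi\le\int_s^Rh\varphi=\varphi(s).
\end{equation}
For $\sigma\in[0,R)$ and $t\ge0$ we set
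$$J_\sigma(t)=\frac{\varphi(\sigma+t)}{\varphi(\sigma)},\qquad K_\sigma(t)=\int_0^tJ_\sigma(s)\,ds .$$
For $t>0$ we define a function $\Psi_t$ on $(0,\varphi(0)]$ by
\begin{equation}\label{Psi}
\Psi_t(\varphi(\sigma))=\varphi(\sigma)K_\sigma(t)=\int_\sigma^{\sigma+t}\varphi(s)\,ds .
\end{equation}
It expresses the measure of the layer of width $t$ in the model through the perimeter.

\begin{mylem}\label{lemPsi}
Let $t>0$. Then $K_\sigma(t)$ is strictly decreasing in $\sigma$. The function $\Psi_t$ is continuous, increasing, and of class $C^1$ in $(0,\varphi(0))$. Moreover,
\begin{equation}\label{slope}
h(\tau)\,\Psi_t'(\varphi(\sigma))<1-J_\tau(t)\qquad\hbox{for }0\le\tau<\sigma<R .
\end{equation}
\end{mylem}

\noindent{\bf Proof:}
We have $J_\sigma(s)=\exp(-\int_\sigma^{\sigma+s}h)$ if $\sigma+s<R$, and $J_\sigma(s)=0$ otherwise. This gives the first assertion. Differentiating \eqref{Psi}, we find
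$$\Psi_t'(\varphi(\sigma))=\frac{1-J_\sigma(t)}{h(\sigma)}>0,\qquad 0<\sigma<R .$$
Let us regard $J_\sigma(t)$ as a function $j(k)$ of $k=h(\sigma)\ge0$. If $N=\infty$, then $j(k)=e^{-kt-t^2/2}$. If $N<\infty$, then $j=0$ for $t\ge R$, while for $t<R$
$$j(k)=\Big(\cos\frac t{\sqrt{N-1}}-\frac k{\sqrt{N-1}}\sin\frac t{\sqrt{N-1}}\Big)_+^{N-1}.$$
In each case $1-j$ is concave and $1-j(0)>0$. Hence $1-j(k_1)>(k_1/k_2)(1-j(k_2))$ for $0\le k_1<k_2$, which is \eqref{slope}. \hfill$\square$

\medskip
For $b>0$ and $\sigma\in[0,R)$, the first Robin eigenvalue of the model is
\begin{equation}\label{model}
\lambda_b^*(\sigma)=\inf_v\ \frac{\int_0^{R-\sigma}(v')^2J_\sigma\,ds-b\,v(0)^2}{\int_0^{R-\sigma}v^2J_\sigma\,ds}.
\end{equation}
Here $v\not\equiv0$ ranges over the locally absolutely continuous functions on $[0,R-\sigma)$ for which both integrals are finite. For $N=\infty$, the properties in the next lemma can also be read from the explicit formulas in \cite{CG}.

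\begin{mylem}\label{lemU}
Let $\Lambda=-\lambda_b^*(\sigma)$. Then $b^2<\Lambda<\infty$. There is a positive function $U\in C^1([0,\infty))$, with $U(0)=1$ and $-b\le U'\le0$, such that
$$\beta:=(U')^2+\Lambda U^2$$
satisfies $\beta'<0$ in $(0,R-\sigma)$, is constant beyond $R-\sigma$, and
\begin{equation}\label{betaint}
\int_0^\infty\beta J_\sigma\,ds=b .
\end{equation}
\end{mylem}

\noindent{\bf Proof:}
Write $T=R-\sigma$, $J=J_\sigma$ and $k(s)=h(\sigma+s)$, so that $J'=-kJ$. For every $\varepsilon>0$ we have $v(0)^2\le\varepsilon\int(v')^2J+C_\varepsilon\int v^2J$. Integrating $(v^2J)'$ gives
$$\int_0^Tkv^2J\le v(0)^2+2\int_0^T|vv'|J .$$
Since $k(s)\to\infty$ as $s\to T$, normalized minimizing sequences are relatively compact in $L^2(J\,ds)$. So the infimum is finite and is attained by some $U\ge0$. This function solves $(JU')'=\Lambda JU$ with $U'(0)=-bU(0)$. It is positive on $[0,T)$, by uniqueness for the Cauchy problem. We normalize it by $U(0)=1$, and then \eqref{betaint} holds.

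Since
$$1=\int_0^T(2b+k)e^{-2bs}J\,ds>2b\int_0^Te^{-2bs}J\,ds,$$
the choice $v=e^{-bs}$ in \eqref{model} shows that $\Lambda>b^2$. Testing the weak equation with functions that are constant near $T$, we get
$$-J(s)U'(s)=\Lambda\int_s^TUJ .$$
Hence $U'<0$, and \eqref{tail} gives $k|U'|\le\Lambda U$. Therefore $U''=\Lambda U-k|U'|\ge0$. It follows that $|U'|\le b$ and $\beta'=2U'(U''+\Lambda U)<0$.

If $T<\infty$, the bound $|U'|\le\Lambda U/k$ shows that $U'(s)\to0$ and that $U(s)$ has a positive limit as $s\to T$. We extend $U$ by this constant. \hfill$\square$

\section{Outward minimizing sets}

\subsection{Local properties}

\begin{mylem}\label{lemdens}
Let $E\in\OO$. There is a constant $C$ such that
\begin{equation}\label{almost}
P(G)\ge P(E)-C\mu(G\setminus E)^2\qquad\hbox{for every }G\supset E .
\end{equation}
For every compact $Q\subset M$ there are $c,r_0>0$ such that
\begin{equation}\label{dens}
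\mu(B_r(y)\setminus E)\ge cr^n\qquad\hbox{if }y\in Q,\ \ d_E(y)=0,\ \ 0<r<r_0 .
\end{equation}
In particular, $E$ is equivalent to the open set $\{d_E>0\}$.
\end{mylem}

\noindent{\bf Proof:}
Only the case $\mu(G)>1/2$ of \eqref{almost} needs a proof. The function $I$ is nonnegative, it is smooth near $1/2$, and $I'(1/2)=0$. So \eqref{iso} gives
$$P(G)\ge\varphi(0)-C\big(\mu(G)-\tfrac12\big)^2\ge P(E)-C\mu(G\setminus E)^2 .$$

Let $y\in Q$ with $d_E(y)=0$, and put $v(r)=\mu(B_r(y)\setminus E)>0$. Taking $G=E\cup B_r(y)$, we find $P(E;B_r(y))\le v'(r)+Cv(r)^2$ for almost every $r$. For almost every small $r$, the local Euclidean isoperimetric inequality then gives
$$c_1v(r)^{(n-1)/n}\le P(B_r(y)\setminus E)\le2v'(r)+Cv(r)^2 .$$
If $r_0$ is small, the last term can be absorbed on the left, and \eqref{dens} follows by integration. Thus no point of $\{d_E=0\}$ is a density point of $E$. \hfill$\square$

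\medskip
From now on we identify each $E\in\OO$ with the open set $\{d_E>0\}$. Note that $d_E=0$ on $\partial^*E$.

A \emph{support} of $E$ is a pair $(y,\zeta)$, where $\zeta$ is smooth near $y$ and
$$d_E(y)=\zeta(y)=0,\qquad|\nabla\zeta(y)|=1,\qquad\zeta\le d_E\ \hbox{ near }y .$$
Its weighted mean curvature is
\begin{equation}\label{Hdef}
H(y,\zeta)=\dive_\mu\Big(-\frac{\nabla\zeta}{|\nabla\zeta|}\Big)(y)=-\tr^\perp\nabla^2\zeta(y)+\nabla V(y)\cdot\nabla\zeta(y),
\end{equation}
where $\tr^\perp$ is the trace on the orthogonal complement of the gradient. Supports exist, since $\partial E$ can be touched from inside by a small ball. We set
$$m(E)=\inf\{H(y,\zeta):\ (y,\zeta)\hbox{ is a support of }E\}.$$

\begin{mylem}\label{lempush}
Let $E\in\OO$ and $k>m(E)$. There are a point $y$ and sets $E_j\supset E$ with $E_j\setminus E\subset B_1(y)$, such that
\begin{equation}\label{push}
0<\delta_j:=\mu(E_j\setminus E)\to0,\qquad P(E_j)\le P(E)+k\delta_j .
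\end{equation}
Moreover, $m(E)\ge0$.
\end{mylem}

\noindent{\bf Proof:}
Choose a support with $H(y,\zeta)<k$, and put
$$\tilde\zeta=\zeta-\dist(\cdot,y)^4,\qquad\xi=-\nabla\tilde\zeta/|\nabla\tilde\zeta| .$$
On the closure of a small ball $B\subset B_1(y)$ centered at $y$, the field $\xi$ is smooth, $\dive_\mu\xi<k$, and $\zeta\le d_E$. Let
$$A_\varepsilon=\{x\in B:\ \tilde\zeta(x)>-\varepsilon\},\qquad G=E\cup A_\varepsilon .$$
Since $\zeta\le0$ on $B\setminus E$, the set $G\setminus E$ lies in the ball of radius $\varepsilon^{1/4}$ about $y$. It has positive measure, because $A_\varepsilon$ is a neighborhood of $y$ and $d_E(y)=0$. For small $\varepsilon$ the divergence theorem gives
\begin{multline*}
P(G)-P(E)-\int_{G\setminus E}\dive_\mu\xi\,d\mu\\
=\int_{\partial^*G\cap B}(1-\xi\cdot\nu_G)\,dP-\int_{\partial^*E\cap B}(1-\xi\cdot\nu_E)\,dP .
\end{multline*}
The right-hand side is nonpositive by {\bf 3)}, since $\xi$ is the outer normal of $A_\varepsilon$ in $B$. Taking $\varepsilon=\varepsilon_j\to0$ proves \eqref{push}. Comparing \eqref{push} with \eqref{almost}, we see that $k\ge0$. Hence $m(E)\ge0$. \hfill$\square$

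\medskip
We may therefore write
$$m(E)=h(\tau),\qquad\tau=\tau(E)\in[0,R).$$

\subsection{The distance function}

The first part of the next lemma is the Laplacian comparison behind the Heintze--Karcher inequality \cite{HK}; for nonsmooth minimal boundaries compare \cite{MS}. The second part uses an approximation from inside, in the spirit of \cite{Sc}.

\begin{mylem}\label{lemGG}
Let $E\in\OO$, $d=d_E$ and $\tau=\tau(E)$. Then $d\le R-\tau$, and $Ld\le-h(\tau+d)$ in $E$ in the sense of distributions. Furthermore, every bounded Lipschitz function $f\ge0$ on $M$ satisfies
\begin{equation}\label{GG}
\int_Ef\,h(\tau+d)\,d\mu\le\int_E\nabla f\cdot\nabla d\,d\mu+\int_{\partial^*E}f\,dP .
\end{equation}
\end{mylem}

\noindent{\bf Proof:}
{\bf 1)} Let $d$ be twice differentiable at $x\in E$, and put $r=d(x)$. Let $\Gamma:[0,r]\to M$ be a unit speed geodesic from a point $y\notin E$ to $x$. Then $d(\Gamma(s))=s$ and $\dot\Gamma(r)=\nabla d(x)$. Given $\varepsilon>0$, there is a smooth function $\psi\le d$ near $x$ with
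$$\psi(x)=r,\qquad\nabla\psi(x)=\dot\Gamma(r),\qquad L\psi(x)\ge Ld(x)-\varepsilon .$$
Since $\psi(\Gamma(s))\le s$ for $s\le r$ close to $r$, we have $\nabla^2\psi(\dot\Gamma(r),\dot\Gamma(r))\le0$. With $W=V\circ\Gamma$, this gives
\begin{equation}\label{trace}
\tr^\perp\nabla^2\psi(x)-W'(r)\ge Ld(x)-\varepsilon .
\end{equation}

Let $\eta$ be smooth on $[0,r]$, with $\eta(0)=1$. Split a small vector $v\in T_yM$ into its components $v^\perp$ and $v^\parallel$, orthogonal and parallel to $\dot\Gamma(0)$. Extend both by parallel transport along $\Gamma$. Let $\ell(v)$ be the length of the curve
$$\Gamma_v(s)=\exp_{\Gamma(s)}\big(\eta(s)v^\perp(s)+v^\parallel(s)\big),\qquad0\le s\le r,$$
and define
$$\zeta(\exp_yv)=\psi(\Gamma_v(r))-\ell(v).$$
This function is smooth near $y$, and $\zeta(y)=0$. Since $d$ is $1$-Lipschitz, $\zeta\le d$. The first variation of $\ell$ vanishes, so $\nabla\zeta(y)=\dot\Gamma(0)$. Thus $(y,\zeta)$ is a support. By \eqref{Hdef} and the second variation of length,
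\begin{multline*}
H(y,\zeta)=-\eta(r)^2\tr^\perp\nabla^2\psi(x)+W'(0)\\
+\int_0^r\big((n-1)(\eta')^2-\eta^2\Ric(\dot\Gamma,\dot\Gamma)\big)\,ds .
\end{multline*}
We insert the identity
$$W'(0)=\eta(r)^2W'(r)-\int_0^r(\eta^2W''+2\eta\eta'W')\,ds .$$

If $N=\infty$, we take $\eta\equiv1$. Then \eqref{CD} and \eqref{trace} give $\tau\le-Ld(x)-r$, after letting $\varepsilon\to0$.

If $n<N<\infty$, we use
$$-2\eta\eta'W'\le(N-n)(\eta')^2+\frac{\eta^2(W')^2}{N-n},$$
while $W'=0$ if $N=n$. In both cases we obtain
\begin{equation}\label{index}
h(\tau)\le-\eta(r)^2Ld(x)+\int_0^r\big((N-1)(\eta')^2-\eta^2\big)\,ds .
\end{equation}
For $-R<a\le R-r$, choose
$$\eta(s)=\cos\frac{a+s}{\sqrt{N-1}}\Big/\cos\frac a{\sqrt{N-1}} .$$
The integral in \eqref{index} then equals $h(a)-\eta(r)^2h(a+r)$, where the last term is read as zero if $a+r=R$.

If $d$ exceeded $R-\tau$ somewhere, we could choose $x$ with $R-\tau<r<2R$. The choice $a=R-r$ would give $h(\tau)\le h(a)$ with $a<\tau$, which is false. So $d\le R-\tau$. For $r<R-\tau$, the choice $a=\tau$ gives $Ld(x)\le-h(\tau+r)$.

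In all cases $Ld\le-h(\tau+d)$ almost everywhere in $E$, and hence in the sense of distributions, by property {\bf 4)} of Section 2. So \eqref{GG} holds when $f$ has compact support in $E$.

\smallskip\noindent
{\bf 2)} Inequality \eqref{GG} is linear in $f$, the function $h(\tau+d)$ is nonnegative, and $\mu$ is finite. Using cut-off functions with gradients tending uniformly to zero, and then a partition of unity, we may assume that $f$ has compact support in a coordinate chart.

Let $\chi_\varepsilon$ be the mollification of $\chi_E$ in this chart, with a kernel that is positive in the open unit ball. By \eqref{dens} there is $c_0\in(0,1/2)$ such that $\chi_\varepsilon\le1-2c_0$ on $(\operatorname{supp}f)\setminus E$ for all small $\varepsilon$. Choose a smooth function $\theta$ on $[0,1]$ with
$$\theta=0\ \hbox{ on }[0,1-c_0],\qquad\theta(1)=1,\qquad0\le\theta'\le C_0 .$$
Then $f\theta(\chi_\varepsilon)$ has compact support in $E$, so that
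\begin{multline}\label{GGeps}
\int_Ef\theta(\chi_\varepsilon)h(\tau+d)\,d\mu\\
\le\int_E\theta(\chi_\varepsilon)\nabla f\cdot\nabla d\,d\mu+\int f|\nabla\theta(\chi_\varepsilon)|\,d\mu .
\end{multline}
Put $p=\int_{\partial^*E}f\,dP$. Mollifications converge strictly, so $\int f|\nabla\chi_\varepsilon|\,d\mu\to p$. Moreover
$$|\nabla\chi_\varepsilon|=C_0^{-1}|\nabla\theta(\chi_\varepsilon)|+\big|\nabla\big(\chi_\varepsilon-C_0^{-1}\theta(\chi_\varepsilon)\big)\big| .$$
By lower semicontinuity, the integral of the last term against $f\,d\mu$ has lower limit at least $(1-C_0^{-1})p$. Hence $\limsup\int f|\nabla\theta(\chi_\varepsilon)|\,d\mu\le p$. Since $\theta(\chi_\varepsilon)\to1$ in $E$, letting $\varepsilon\to0$ in \eqref{GGeps} proves \eqref{GG}. \hfill$\square$

\begin{mylem}\label{lemtwo}
Let $E\in\OO$, $d=d_E$ and $\tau=\tau(E)$.

\noindent{\bf 1)} For every $t>0$,
\begin{equation}\label{HK}
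\Theta_t(E)\le P(E)K_\tau(t).
\end{equation}

\noindent{\bf 2)} Let $w\ge d$ be a $1$-Lipschitz function with $\mu(\{w>0\})\le1/2$, and put $D_w(s)=\mu(\{d\le s<w\})$. Then, for $0\le s_1<s_2$,
\begin{equation}\label{decay}
D_w(s_1)-D_w(s_2)\ge\int_{s_1}^{s_2}\Big(\int_{E\cap\{d\le s<w\}}h(\tau+d)\,d\mu\Big)ds\ge0 .
\end{equation}

\noindent{\bf 3)} If $G\supset E$ and $\mu(G)\le1/2$, then $\Theta_t(G)\ge\Theta_t(E)$ for every $t>0$.
\end{mylem}

\noindent{\bf Proof:}
{\bf 1)} Let $t_0=\min\{t,R-\tau\}$. Put
$$\omega(s)=\frac1{J_\tau(s)}\int_s^{t_0}J_\tau\quad\hbox{for }0\le s<t_0,\qquad\omega(s)=0\quad\hbox{for }s\ge t_0 .$$
On $(0,t_0)$ we have $h(\tau+s)\omega-\omega'=1$. By \eqref{tail}, $\omega$ is bounded and Lipschitz. The choice $f=\omega(d)$ in \eqref{GG} gives $\Theta_t(E)\le\omega(0)P(E)$, which is \eqref{HK}.

\smallskip\noindent
{\bf 2)} Let $\alpha(s)=\min\{(s-s_1)_+,s_2-s_1\}$, $f=\alpha(w)$ and $f_0=\alpha(d)$. Apply Lemma \ref{lemhull} to $f/(s_2-s_1)$, with $A=E$, $F=\{w>0\}$ and $p=P(E)$. This gives
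$$\int_{\partial^*E}f\,dP\le\int_{M\setminus E}|\nabla f|\,d\mu .$$
Now use $f-f_0\ge0$ in \eqref{GG}. Since $f_0=0$ on $\partial^*E$ and $\nabla f_0\cdot\nabla d=|\nabla f_0|$, we get
\begin{align*}
\int_E(f-f_0)h(\tau+d)\,d\mu&\le\int_M|\nabla f|\,d\mu-\int_M|\nabla f_0|\,d\mu\\
&\le\mu(\{s_1<w\le s_2\})-\mu(\{s_1<d\le s_2\})\\
&=D_w(s_1)-D_w(s_2).
\end{align*}
As $f-f_0=\int_{s_1}^{s_2}\chi_{\{d\le s<w\}}\,ds$, this is \eqref{decay}.

\smallskip\noindent
{\bf 3)} For $w=d_G$ we have
\begin{equation}\label{ThetaD}
\Theta_t(G)-\Theta_t(E)=D_w(0)-D_w(t),
\end{equation}
so the assertion follows from \eqref{decay}. \hfill$\square$

\subsection{Boundary layers and total mean curvature}

Estimate \eqref{HK} involves the least mean curvature of $\partial E$, which may be zero. The next theorem replaces it by the mean curvature of the model with the same perimeter.

\begin{myth}\label{thlayer}
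Assume \eqref{CD}. Let $E$ be outward minimizing, with $P(E)=\varphi(\sigma)$ for some $\sigma\in[0,R)$. Then
\begin{equation}\label{layerM}
\Theta_t(E)\le\int_\sigma^{\sigma+t}\varphi(s)\,ds\qquad\hbox{for every }t>0 .
\end{equation}
\end{myth}

\noindent{\bf Proof:}
Suppose that \eqref{layerM} fails for some $t$, which we now fix. Then, for some $\varepsilon>0$, the family
$$\mathcal S=\{G\in\OO:\ \Theta_t(G)\ge\Psi_t(P(G))+\varepsilon\}$$
is not empty.

\smallskip\noindent
{\bf 1)} \emph{The family $\mathcal S$ has a maximal element with respect to inclusion.}

Choose $F_1\subset F_2\subset\cdots$ in $\mathcal S$ with
$$\mu(F_{j+1})\ge\sup\{\mu(G):\ G\in\mathcal S,\ G\supset F_j\}-2^{-j} .$$
Their union has measure at most $1/2$ and perimeter at most $\liminf P(F_j)\le\varphi(0)$. Let $F$ be a hull of the union. Then $P(F)\le\liminf P(F_j)$, and by Lemma \ref{lemtwo},
$$\Theta_t(F)\ge\Theta_t(F_j)\ge\Psi_t(P(F_j))+\varepsilon\qquad\hbox{for all }j .$$
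Since $\Psi_t$ is continuous and increasing, $F\in\mathcal S$. If $G\in\mathcal S$ contains $F$, then $\mu(G)\le\mu(F)+2^{-j}$ for all $j$, so that $G=F$.

We change notation and let $E$ be this maximal element. We write $P(E)=\varphi(\sigma)$, $d=d_E$ and $\tau=\tau(E)$.

\smallskip\noindent
{\bf 2)} \emph{Enlargement of $E$.}

By \eqref{Psi} and \eqref{HK} we have $K_\sigma(t)<K_\tau(t)$, and hence $0\le\tau<\sigma$. In particular $P(E)<\varphi(0)=I(1/2)$, and $\mu(E)<1/2$ by \eqref{iso}. In view of \eqref{slope} we can fix $k>h(\tau)$ and $\rho\in(0,t)$ such that
\begin{equation}\label{choice}
k\,\Psi_t'(P(E))<1-J_\tau(t-\rho).
\end{equation}
Let $y$, $E_j$ and $\delta_j$ be given by Lemma \ref{lempush}. For large $j$ we have $\mu(E_j)\le1/2$ and $P(E_j)\le\varphi(0)$. So $E_j$ has a hull $G_j\in\OO$, and
\begin{equation}\label{PGj}
P(G_j)\le P(E)+k\delta_j .
\end{equation}

Along a subsequence, $G_j$ converges in $L^1(\mu)$ to a set $G\supset E$ with $\mu(G)\le1/2$ and $P(G)\le P(E)$. A hull of $G$ has perimeter at most $P(E)$, so it belongs to $\mathcal S$ by part {\bf 3)} of Lemma \ref{lemtwo}. By maximality it equals $E$. Thus $\mu(G_j\setminus E)\to0$.

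If $r>d(x)$, then $\mu(B_r(x)\setminus E)>0$, and hence $\mu(B_r(x)\setminus G_j)>0$ for large $j$. So $d_{G_j}\to d$ pointwise. These functions are $1$-Lipschitz, and therefore, for large $j$,
\begin{equation}\label{close}
d\le d_{G_j}\le d+\rho\qquad\hbox{in }\overline B_{1+t}(y).
\end{equation}

\smallskip\noindent
{\bf 3)} \emph{Growth of the layer.} We claim that, for large $j$,
\begin{equation}\label{gain}
\Theta_t(G_j)-\Theta_t(E)\ge\big(1-J_\tau(t-\rho)\big)\delta_j .
\end{equation}
The hull may differ from $E$ far from $y$, where \eqref{close} is not available. To separate this part, put
$$w=d_{G_j},\qquad\tilde w=\max\big\{d,\ \min\{w,\ \dist(\cdot,y)-1\}\big\}.$$
Both functions are admissible in \eqref{decay}, and for $s\ge0$
$$\{d\le s<\tilde w\}=\{d\le s<w\}\setminus\overline B_{1+s}(y).$$
Let $Z(s)=D_w(s)-D_{\tilde w}(0)$. This function is nonincreasing. Since $D_{\tilde w}$ is nonincreasing too,
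\begin{equation}\label{near}
Z(s)\le\mu\big(\{d\le s<w\}\cap\overline B_{1+s}(y)\big),
\end{equation}
with equality for $s=0$. As $G_j=\{w>0\}$ contains $E_j$, and $E_j\setminus E\subset B_1(y)$, we have $Z(0)\ge\delta_j$.

Let $t_1=\min\{t,\rho+R-\tau\}$ and $\rho<s<t_1$. By \eqref{close}, on the set in \eqref{near} we have $d>s-\rho>0$. This set therefore lies in $E$, and \eqref{decay} yields
$$Z'(s)\le-h(\tau+s-\rho)Z(s)\qquad\hbox{for almost every }s\in(\rho,t_1).$$
We deduce that
\begin{equation}\label{gronwall}
Z(t)\le J_\tau(t-\rho)Z(0).
\end{equation}
Indeed, this is clear if $Z(t)\le0$. Otherwise $\log Z$ is nonincreasing on $[0,t]$, and integration gives
$$Z(t)\le Z(s)\le J_\tau(s-\rho)Z(\rho)\le J_\tau(s-\rho)Z(0)\qquad\hbox{for }\rho<s<t_1 .$$
We then let $s\to t_1$. By \eqref{ThetaD}, the left-hand side of \eqref{gain} equals $Z(0)-Z(t)$. So \eqref{gain} follows from \eqref{gronwall}.

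\smallskip\noindent
{\bf 4)} By \eqref{PGj},
$$\Psi_t(P(G_j))-\Psi_t(P(E))\le k\,\Psi_t'(P(E))\,\delta_j+o(\delta_j).$$
Together with \eqref{choice} and \eqref{gain}, this shows that $G_j\in\mathcal S$ for large $j$. But $G_j\supset E$ and $\mu(G_j\setminus E)\ge\delta_j>0$, which contradicts the maximality of $E$. \hfill$\square$

\begin{mycor}[Minkowski inequality]\label{mink}
Assume \eqref{CD}. Let $E$ be an outward minimizing open set with smooth compact boundary, and let $P(E)=\varphi(\sigma)$, $\sigma\in[0,R)$. Let $H_\mu=H-\nabla V\cdot\nu_E$, where $H$ is the sum of the principal curvatures. Then
\begin{equation}\label{minkineq}
\int_{\partial E}H_\mu\,dP\ge h(\sigma)P(E).
\end{equation}
\end{mycor}

\noindent{\bf Proof:}
As $t\to0$,
\begin{align*}
\Theta_t(E)&=tP(E)-\frac{t^2}2\int_{\partial E}H_\mu\,dP+O(t^3),\\
\int_\sigma^{\sigma+t}\varphi&=tP(E)-\frac{t^2}2h(\sigma)P(E)+O(t^3).
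\end{align*}
It remains to apply \eqref{layerM}. \hfill$\square$

\begin{myrem}
For $N=\infty$, the right-hand side of \eqref{minkineq} is
$$P(E)\sqrt{-\log(2\pi P(E)^2)} .$$
For an unweighted closed manifold with $n\ge2$ and $\Ric\ge(n-1)g$, we obtain after rescaling
$$\frac1{|\partial E|}\int_{\partial E}H\,d\mathcal H^{n-1}\ge(n-1)\sqrt{a^{-2/(n-1)}-1},\qquad a=\frac{|\partial E|\,|\mathbb S^n|}{|M|\,|\mathbb S^{n-1}|},$$
whenever $E$ is outward minimizing and $a\le1$. Gaussian half-spaces and spherical caps of measure at most $1/2$ are outward minimizing by \eqref{iso}, and they give equality in \eqref{layerM}. Spherical caps also give equality in \eqref{minkineq}, and so does the product of a Gaussian half-line with a compact factor satisfying \eqref{CD}.
\end{myrem}

\begin{myrem}
Outward minimality cannot be omitted in Theorem \ref{thlayer}. For $n\ge2$, remove from $S_\sigma$ a locally finite family of tiny balls whose centers form a $(t/2)$-net. The measure and the perimeter change as little as we please, while the layer of width $t$ becomes the whole set.
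\end{myrem}

\section{Comparison results}

For $b>0$ and a set $\Omega$ of finite perimeter and positive measure, we define
\begin{equation}\label{ray}
\lambda_b(\Omega)=\inf_u\ \frac{\int_\Omega|\nabla u|^2\,d\mu-b\int_{\partial^*\Omega}u^2\,dP}{\int_\Omega u^2\,d\mu},
\end{equation}
where $u$ ranges over the bounded Lipschitz functions with $\int_\Omega u^2\,d\mu>0$. If $\Omega$ is a locally Lipschitz open set, $\partial^*\Omega$ may be replaced by $\partial\Omega$.

\begin{myth}\label{throbin}
Assume \eqref{CD}, and let $\sigma\in[0,R)$. If $0<\mu(\Omega)\le1/2$ and $P(\Omega)\le\varphi(\sigma)$, then
\begin{equation}\label{robin}
\lambda_b(\Omega)\le\lambda_b^*(\sigma)\qquad\hbox{for every }b>0 .
\end{equation}
If equality holds for some $b>0$, then $P(\Omega)=\varphi(\sigma)=I(\mu(\Omega))$.
\end{myth}

\noindent{\bf Proof:}
Let $F$ be a hull of $\Omega$ and $d=d_F$. Then $P(F)=\varphi(\sigma')$ with $\sigma'\ge\sigma$. Let $\Lambda$, $U$ and $\beta$ be given by Lemma \ref{lemU} for the parameters $\sigma$ and $b$. We use the test function
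$$u=U(d),$$
which is positive, bounded and Lipschitz.

We first estimate the energy of $u$ in $F$. By Theorem \ref{thlayer} and Lemma \ref{lemPsi},
\begin{equation}\label{layerF}
\Theta_t(F)\le P(F)K_{\sigma'}(t)\le P(F)K_\sigma(t)\qquad\hbox{for all }t>0 .
\end{equation}
Letting $t\to\infty$ gives $\mu(F)\le P(F)K_\sigma(\infty)$. Since $\beta$ is nonnegative and nonincreasing, \eqref{betaint} yields
\begin{align}
\int_F\beta(d)\,d\mu&=\beta(\infty)\mu(F)+\int_0^\infty|\beta'(t)|\,\Theta_t(F)\,dt\nonumber\\
&\le P(F)\Big(\beta(\infty)K_\sigma(\infty)+\int_0^\infty|\beta'(t)|K_\sigma(t)\,dt\Big)\nonumber\\
&=P(F)\int_0^\infty\beta J_\sigma\,dt=bP(F).\label{inF}
\end{align}

Next we estimate the boundary term. Every set between $\Omega$ and $F$ has perimeter at least $P(F)$. So Lemma \ref{lemhull} applies with $A=\Omega$, $p=P(F)$ and $f=1-u^2$, and it gives
\begin{equation}\label{bdry}
\int_{\partial^*\Omega}u^2\,dP\ge P(F)+2\int_{F\setminus\Omega}U(d)U'(d)\,d\mu .
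\end{equation}
We have $|\nabla u|^2+\Lambda u^2=\beta(d)$ almost everywhere in $F$, and
$$\beta+2bUU'=(U'+bU)^2+(\Lambda-b^2)U^2 .$$
Hence \eqref{bdry} leads to
\begin{multline}\label{final}
\int_\Omega(|\nabla u|^2+\Lambda u^2)\,d\mu-b\int_{\partial^*\Omega}u^2\,dP\\
\le\Big(\int_F\beta(d)\,d\mu-bP(F)\Big)-(\Lambda-b^2)\int_{F\setminus\Omega}u^2\,d\mu .
\end{multline}
By \eqref{inF} and since $\Lambda>b^2$, the right-hand side is nonpositive. This proves \eqref{robin}.

Assume now that $\lambda_b(\Omega)=-\Lambda$. Then the left-hand side of \eqref{final} is nonnegative. So $\mu(F\setminus\Omega)=0$, and equality holds in \eqref{inF}. Since $\beta'<0$ in $(0,R-\sigma)$, both inequalities in \eqref{layerF} are equalities for almost every $t$ in this interval. The second gives $\sigma'=\sigma$. The first gives, as $t\to R-\sigma$,
$$\mu(\Omega)\ge\int_\sigma^R\varphi=\Phi(-\sigma).$$
As $I$ is increasing on $(0,1/2]$, we obtain $I(\mu(\Omega))\ge\varphi(\sigma)=P(\Omega)$. The reverse inequality is \eqref{iso}. \hfill$\square$

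\begin{mycor}\label{gauss}
Let $n\ge1$ and $\sigma\ge0$. Let $\Omega\subset\R^n$ satisfy
$$0<\gamma(\Omega)\le\tfrac12,\qquad P_\gamma(\Omega)\le(2\pi)^{-1/2}e^{-\sigma^2/2}.$$
Then $\lambda_b(\Omega)\le\lambda_b(S_\sigma)$ for every $b>0$. Equality holds for some $b>0$ if and only if $\Omega$ is equivalent to the image of $S_\sigma$ under an orthogonal transformation.
\end{mycor}

\noindent{\bf Proof:}
Applying \eqref{model} on each line parallel to the $x_1$-axis, we get $\lambda_b(S_\sigma)\ge\lambda_b^*(\sigma)$. The reverse inequality is a case of \eqref{robin}. The assertions now follow from Theorem \ref{throbin} with $N=\infty$, and from the equality case of the Gaussian isoperimetric inequality. \hfill$\square$

\begin{myrem}
In \cite{CG} the eigenvalue is defined by minimizing over the weighted Sobolev space, for Lipschitz domains with compact embedding and compact trace operator. That infimum is not larger than \eqref{ray}, and for half-spaces the two agree. Hence Corollary \ref{gauss}, with its equality case, holds for that definition as well. This settles the question stated after Theorem 1.3 of \cite{CG}.
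\end{myrem}

\begin{myrem}
The condition $\gamma(\Omega)\le1/2$ cannot be dropped. For $\sigma>0$, the half-space $\{x_1<\sigma\}$ has the same perimeter as $S_\sigma$ and a strictly larger eigenvalue (see \cite[Proposition 3.4]{CG}).
\end{myrem}

\end{document}
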